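# Determining the Nuclear Equation of State from Rapidly Rotating Neutron Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the masses, spins and moments of inertia of uniformly rotating neutron stars determine the equation of state above a known low-density part. The result holds in full general relativity at any spin below mass shedding, and it needs neither a parametrization nor radius measurements. We assume that the density has no jumps, that the stars are nondegenerate equilibria, and that spin-down changes their central density. The proof rests on a reciprocity relation that turns the misfit of each star into an Abel transform of the pressure error. For a finite catalogue with unrelated spins, data error $\xi$ and largest gap $d$ in central enthalpy, the pressure error of any fit with $m\ge4$ bounded derivatives is at most $C(\xi^{2m/(2m+1)}+d^m)$. The exponent of $\xi$ is optimal. Uniqueness also holds for piecewise polytropes and for the spin-down track of a single star.

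## I. INTRODUCTION

Neutron stars are the main source of information on cold matter above nuclear saturation density. Recovering the equation of state (EOS) from their observables is called the inverse problem. For non-rotating stars, Lindblom [1] showed how to extend a known low-density EOS step by step along the mass–radius curve. Parametrized versions [2] and approximate inversion formulae [3,4] followed.

Less is known for rotating stars. Völkel and Krüger [5] recovered the four parameters of a piecewise polytrope [6] from simulated masses, radii, spins and $f$-mode frequencies, for spins below about 300 Hz. They noted that they knew of no rotating counterpart of Lindblom's non-parametric inversion. Their later work [7] reaches arbitrary uniform rotation through percent-level universal relations (see also [8,9]), and neural networks now emulate rapidly rotating models [10]. These methods are numerical and approximate.

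The closest analytic work concerns the response of a rotating star to a small core of a new phase [11], and the imprint of such a core on the moment of inertia during spin-down [12]. We know of no result showing that observables of rapidly rotating stars determine a general EOS, or bounding the error of a fit. In this work we establish both from the full Einstein equations.

The *direct problem* (Sec. II) is to control how a star changes with the EOS. We use an action principle of the type introduced by Hartle and Sharp [13] and Bardeen [14].

The *inverse problem* (Sec. III) is then reduced to an Abel equation with a quadratic remainder. We absorb the remainder by interpolation, an idea taken from the general theory of Stefanov and Uhlmann [15]. A star is sensitive only to matter below its central density, and this allows us to make the estimate global.

Section IV contains the theorems, Sec. V discusses their scope, and Sec. VI concludes. We set $G=c=M_\odot=1$.

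## II. DIRECT PROBLEM

### A. EOS Representation

We write the EOS as $p(h)$, where $h=\int dp/(\epsilon+p)$ is the log-enthalpy, and set $p=0$ for $h\le0$. Then

$$
\epsilon=p'-p,\qquad c_s^{-2}=p''/p'-1. \tag{1}
$$

Let $h_{\max}$ be the largest central enthalpy considered. An EOS is *admissible* if $p'$ is Lipschitz and the total variation of $p''$ on $(-\infty,h_{\max}+1]$ is below a fixed number $\Lambda$. Piecewise polytropes with $\Gamma\le2$ in the outermost layer are admissible for large enough $\Lambda$. Density jumps are excluded.

We compare an admissible *true* EOS $p$ with an admissible *trial* EOS $\tilde p$. As in [1], the low-density part is known:

$$
q:=\tilde p-p=0\quad\text{for }h\le h_\star,\qquad 0<h_\star<h_{\max}.
$$

### B. Rotating Equilibrium Configurations

For a uniformly rotating, equatorially symmetric star we use the metric

$$
ds^2=-e^{2\nu}dt^2+W^2e^{-2\nu}(d\phi-\omega\,dt)^2+A^2(d\varpi^2+dz^2),
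$$

with $W=\varpi e^\beta$ and $A=e^{\zeta-\nu}$. Hydrostatic equilibrium gives

$$
h=\ln\mu-\nu-\tfrac12\ln(1-v^2),\qquad v=(\Omega-\omega)We^{-2\nu}. \tag{2}
$$

The constant $\mu$ is related to the polar redshift by $1+z_p=1/\mu$. The matter fills the component of $\{h>0\}$ that contains the origin.

With $\Delta_n=\partial_\varpi^2+(n-2)\varpi^{-1}\partial_\varpi+\partial_z^2$, the field equations are [16,17]

$$
\begin{aligned}
\Delta_3\nu&=-\nabla\beta\cdot\nabla\nu+\tfrac12W^2e^{-4\nu}|\nabla\omega|^2+4\pi A^2\Big[2p+p'\,\frac{1+v^2}{1-v^2}\Big],\\
\Delta_5\omega&=\nabla(4\nu-3\beta)\cdot\nabla\omega-16\pi A^2p'\,\frac{\Omega-\omega}{1-v^2},\\
\Delta_4\beta&=-|\nabla\beta|^2+16\pi A^2p,\\
\Delta_2\zeta&=-|\nabla\nu|^2+\tfrac34W^2e^{-4\nu}|\nabla\omega|^2+8\pi A^2\Big[p+p'\,\frac{v^2}{1-v^2}\Big],
\end{aligned}\tag{3}
$$

with $\zeta=\beta$ on the axis. The remaining Einstein equations follow from these (Appendix B).

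A star is a point $x=(u,\mu,\Omega)$, with $u=(\nu,\omega,\beta,\zeta)$, in a weighted $C^{1,1/4}$ space $\mathcal X$ defined in Appendix A. With $dV=2\pi WA^2\,d\varpi\,dz$, its rest mass, angular momentum and gravitational mass are

$$
M_0=\frac1\mu\int p'\,dV,\qquad J=\int p'\,\frac{vWe^{-2\nu}}{1-v^2}\,dV,\qquad M=2\Omega J+\int(p'+2p)\,dV. \tag{4}
$$

The moment of inertia is $I=J/\Omega$.

### C. Action and First Law

Define

$$
\begin{aligned}
\mathcal A(x;p)={}&\frac14\int\Big[\nabla(W-\varpi)\cdot\nabla\zeta-W|\nabla\nu|^2+\tfrac14W^3e^{-4\nu}|\nabla\omega|^2\Big]d\varpi\,dz\\
&+\frac14\int_{\rm axis}(e^\zeta-1-\zeta)\,dz+\int p(h)\,dV .
\end{aligned}\tag{5}
$$

Varying $\nu,\omega,\zeta,W$ gives the four equations (3), in that order. The boundary term on the axis cancels because $\zeta=\beta$ there. Moreover $\partial_\mu\mathcal A=M_0$ and $\partial_\Omega\mathcal A=J$. At an equilibrium, and for every $y=(y_u,y_\mu,y_\Omega)\in\mathcal X$, we therefore have

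$$
D\mathcal A[y]=M_0\,y_\mu+J\,y_\Omega,\qquad \mathcal A=\mu M_0+\Omega J-M. \tag{6}
$$

The second identity is derived in Appendix B. Together they give the first law $dM=\mu\,dM_0+\Omega\,dJ$.

### D. Regular Stars

We call a star of the true EOS *regular* if it has two properties.

**(R1)** In the star, including its surface, $|v|<1$, and the only critical point of $h$ is a nondegenerate maximum $h_c$ at the origin. In particular, the star rotates below the mass-shedding limit.

**(R2)** The linearization of (3), with $\mu$ and $\Omega$ free to vary, has no nonzero solution in $\mathcal X$ that leaves both $M$ and $J$ unchanged.

Fix a compact set $\mathcal K\subset\mathcal X$ of regular stars. Constants $C$ depend only on $p$, $\mathcal K$, $h_\star$, $\Lambda$ and, later, $m$. The symbol $\delta$ denotes a trial value minus the true value.

One EOS can have several equilibria with the same $M$ and $J$, so we must say which stars are compared. A trial star $\tilde x$ is *on the branch of* $x\in\mathcal K$ *with tolerance* $\xi$ if they are the end points of a continuous path of trial stars and a continuous path in $\mathcal K$, such that:

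- both paths start at one common star with $h_c\le h_\star$;
- $|\delta M|,|\delta J|\le\xi$ along the paths;
- the true central enthalpy never exceeds its final value.

This does not require the two EOS to be close.

### E. Dependence on the EOS

Let $q$ vanish below some $h_1\ge h_\star$. For $x\in\mathcal K$ put

$$
\tau=\max(h_c-h_1,0),\qquad q_j=\sup_{h\le h_c}|q^{(j)}(h)|,
$$

so that $q_0\le\tau q_1$ and $q_1\le\tau q_2$.

**Lemma 1.** *There is $\delta_0>0$ such that the following hold whenever $\xi+\tau^{3/8}q_2\le\delta_0$.*

*(a) Every trial star on the branch of $x$ with tolerance $\xi$ satisfies*

$$
\|\delta x\|\le C(\xi+\tau^{3/8}q_1). \tag{7}
$$

*(b) For prescribed $|\delta M|,|\delta J|\le\xi$ there is exactly one trial star in a fixed neighbourhood of $x$. It satisfies (7) and depends continuously on $x$, $\delta M$ and $\delta J$.*

*Proof.* Restrict the matter terms to a region $D$ slightly larger than the star, in which (R1) still holds and on whose boundary $h<0$. By (R1), the area of $\{|h-s|\le t\}$ in $D$ is at most $Ct$, for all $s$. This is uniform on $\mathcal K$, since Schauder estimates make $h\in C^2$ depend continuously on the star.

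Let $o_t(s)$ be the total variation of $\tilde p''$ on $[s-t,s+t]$. For $h_a,h_b$ within $t$ of $h$,

$$
\begin{gathered}
|\tilde p'(h_a)-\tilde p'(h_b)-\tilde p''(h)(h_a-h_b)|\le o_t(h)\,|h_a-h_b|,\\
\int_D o_t(h)\,d\varpi\,dz\le Ct .
\end{gathered}\tag{8}
$$

The second bound follows from the area bound by Fubini's theorem. Since $o_t\le\Lambda$, we also have $\|o_t(h)\|_{L^{10}(D)}\le Ct^{1/10}$.

Write (3) as $u=\mathcal G\mathcal S(x;p)$, where $\mathcal S$ collects the sources and $\mathcal G$ is the Green operator of Appendix A. Set $\mathcal F=(u-\mathcal G\mathcal S,M,J)$, with $M$ and $J$ given by (4). The derivative $L=D\mathcal F(x;p)$ is the identity plus a compact operator. It is injective by (R2), hence invertible. The bound on $o_t$, applied to $p$, shows that $L$ is continuous in $x$, so $L^{-1}$ is bounded on $\mathcal K$.

Replacing $p$ by $\tilde p$ at fixed $x$ changes the sources only where $h>h_1$. This set lies in a ball of radius $C\tau^{1/2}$. By (A2), $\mathcal F$ changes by at most $C\tau^{3/8}q_1$ and $D\mathcal F$ by at most $C\tau^{3/8}q_2$.

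Apart from the factors $\tilde p(h)$ and $\tilde p'(h)$, the sources are smooth in $x$. For $x_a,x_b$ within distance $t$ of $x$, Eqs. (8) and (A1) therefore give

$$
\|\mathcal F(x_a;\tilde p)-\mathcal F(x_b;\tilde p)-L(x_a-x_b)\|\le C(t^{1/10}+\tau^{3/8}q_2)\|x_a-x_b\|. \tag{9}
$$

Fix $t$ and $\delta_0$ so that the prefactor is below $1/(2\|L^{-1}\|)$. Then (7) holds for any trial star within distance $t$ of $x$ that has $|\delta M|,|\delta J|\le\xi$. Reduce $\delta_0$ until the right side of (7) is below $t/2$. The contraction mapping theorem now gives (b).

Along the paths in (a), $\tau$ and $q_j$ never exceed their final values. The distance between the two stars starts at zero and cannot take values in $(t/2,t]$. It therefore stays at most $t/2$, which proves (a). ∎

For $q=0$, part (b) and Eq. (9) show that the true stars near $x$ form a two-parameter family, differentiable at $x$. By the first law we may label it by $(M_0,J)$. A dot denotes a derivative along this family with $\dot M_0^2+\dot J^2=1$.

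## III. INVERSE PROBLEM

### A. Observables

The *basic data* of a star are $(M,\Omega,J)$, which for a spinning star is equivalent to $(M,\Omega,I)$. The *extended data* also include $z_p$. We impose the following condition on the stars in $\mathcal K$.

**(R3)** For basic data, $(\partial h_c/\partial J)_{M_0}\neq0$. For extended data, the two derivatives $(\partial h_c/\partial J)_{M_0}$ and $(\partial h_c/\partial M_0)_J$ do not both vanish.

For basic data we choose the direction $\dot M_0=0$, $\dot J=1$. For extended data we choose the direction that maximizes $|\dot h_c|$. By compactness, $|\dot h_c|\ge1/C$ on $\mathcal K$.

We combine the misfits of a star into the single number

$$
Y=\frac{\dot\mu}{\mu}(\delta M-\Omega\,\delta J)+\dot\Omega\,\delta J-\dot J\,\delta\Omega-\dot M_0\,\delta\mu . \tag{10}
$$

For basic data the last term is absent. In either case, $|Y|\le C\xi$ if the data agree to within $\xi$.

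### B. A Reciprocity Relation

Let $Q=\int q(h)\,dV$, evaluated on the true star, and define

$$
\mathcal Bq=\mu\,(Q/\mu)^{\displaystyle\cdot}=\int\big[q'(h)\,\dot h+q(h)\,b\big]\,dV,\qquad b=\dot\beta+2\dot\zeta-2\dot\nu-\dot\mu/\mu . \tag{11}
$$

**Proposition 1.** *For the pairs of stars in Lemma 1, and for any direction of the dot,*

$$
Y=\mathcal Bq+O(\mathcal R),\qquad \mathcal R=\|\delta x\|\big(\|\delta x\|+\tau^{3/2}q_2\big)\le C\big(\xi+\tau^{7/4}q_1q_2\big). \tag{12}
$$

*Proof.* The difference $\mathcal A(\cdot\,;\tilde p)-\mathcal A(\cdot\,;p)$ equals $Q$, regarded as a functional of $x$. At the true star its integrand is supported in a volume $O(\tau^{3/2})$, so its first two derivatives are $O(\tau^{3/2}q_2)$. Taylor's theorem and the first identity in (6) give

$$
\mathcal A(\tilde x;\tilde p)-\mathcal A(x;p)=Q+M_0\,\delta\mu+J\,\delta\Omega+O(\mathcal R).
$$

Evaluate the left side with the second identity in (6). By (4), $|\delta M_0|+|\delta J|\le C(\|\delta x\|+\tau^{3/2}q_1)$, so the products $\delta\mu\,\delta M_0$ and $\delta\Omega\,\delta J$ are $O(\mathcal R)$. Hence

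$$
\mu\,\delta M_0+\Omega\,\delta J-\delta M=Q+O(\mathcal R). \tag{13}
$$

Next expand $D\mathcal A[\dot x]$, holding the vector $\dot x$ fixed. By (8), the Taylor remainder of the terms containing $\tilde p'$ has an integral of order $\|\delta x\|^2$. Thus

$$
D\mathcal A(\tilde x;\tilde p)[\dot x]-D\mathcal A(x;p)[\dot x]=\dot Q+D^2\mathcal A(x;p)[\dot x,\delta x]+O(\mathcal R).
$$

By (6), the left side is $\dot\mu\,\delta M_0+\dot\Omega\,\delta J$. Differentiating (6) along the true family gives $D^2\mathcal A[\dot x,y]=\dot M_0y_\mu+\dot Jy_\Omega$. Since the second derivative is symmetric,

$$
\dot\mu\,\delta M_0+\dot\Omega\,\delta J-\dot M_0\,\delta\mu-\dot J\,\delta\Omega=\dot Q+O(\mathcal R). \tag{14}
$$

Eliminating the unobserved $\delta M_0$ between (13) and (14) yields $Y=\dot Q-Q\dot\mu/\mu+O(\mathcal R)$. The bound on $\mathcal R$ follows from (7) and $q_1\le\tau q_2$. ∎

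In particular, to first order in $q$ and at any spin,

$$
\delta\Omega\big|_{M,J}=-\mu\,\frac{\partial}{\partial J}\Big(\frac1\mu\int q\,dV\Big)\Big|_{M_0}. \tag{15}
$$

Appendix C checks this formula against Newtonian polytropes.

### C. Reduction to an Abel Equation

Introduce the fractional integrals

$$
(\mathcal I^\alpha g)(h)=\frac1{\Gamma(\alpha)}\int_{-\infty}^h(h-s)^{\alpha-1}g(s)\,ds,
$$

which obey $\mathcal I^\alpha\mathcal I^{\alpha'}=\mathcal I^{\alpha+\alpha'}$ [18]. Put $f=\mathcal I^{1/2}q$, so that $q=(\mathcal I^{1/2}f)'$.

**Proposition 2.** *Let $p$ be $C^\infty$ in a neighbourhood of $[h_\star,h_{\max}]$. For every star in $\mathcal K$ with $h_c>h_\star$,*

$$
|\mathcal Bq-a\,f(h_c)|\le C\int_{h_\star}^{h_c}|f|\,ds,\qquad a=\frac{(2\pi)^{3/2}\mu\,e^{-h_c}}{\sqrt{\det H}}\;\dot h_c . \tag{16}
$$

*Here $-H$ is the spatial Hessian of $h$ at the centre, in an orthonormal frame.*

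*Proof.* By interior elliptic regularity, $u$ and $\dot u$ are smooth near $\{h\ge h_\star\}$, with bounds uniform on $\mathcal K$. For $\zeta$ this uses $\partial_\varpi\zeta=0$ on the axis (Appendix B).

For any smooth axisymmetric function $F$ we claim that

$$
\int_{h>s}F\,dV=(h_c-s)^{3/2}G_F(s),
$$

with $G_F$ smooth on $[h_\star,h_c]$. For $s<h_c$ this holds because $\nabla h\ne0$ on the level surface. Near $h_c$, the Morse lemma provides three-dimensional coordinates in which $h=h_c-|y|^2$. Rescaling $y$ by $\sqrt{h_c-s}$ shows that $G_F$ is a smooth even function of $\sqrt{h_c-s}$, and hence a smooth function of $s$ [19].

At the centre, $dV$ is $e^\nu=\mu e^{-h_c}$ times the proper volume. The volume of an ellipsoid then gives

$$
G_F(h_c)=\frac{4\pi}{3}\,\frac{2^{3/2}\mu e^{-h_c}}{\sqrt{\det H}}\,F(0).
$$

Equation (11) can be written as $\mathcal Bq=\int_{h_\star}^{h_c}q'(s)\kappa(s)\,ds$, where

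$$
\kappa(s)=-\frac{d}{ds}\int_{h>s}\dot h\,dV+\int_{h>s}b\,dV=\frac{2a}{\sqrt\pi}(h_c-s)^{1/2}+\kappa_1(s),
$$

and $\kappa_1$ is $(h_c-s)^{3/2}$ times a smooth function. After one integration by parts, the first term contributes $af(h_c)$.

Integrate the second term by parts twice. The boundary terms vanish, and the result is $\int(\mathcal I^{1/2}f)\,\kappa_1''\,ds$. Since $|\kappa_1''|\le C(h_c-s)^{-1/2}$, this is bounded by $C\,\mathcal I^{1/2}\mathcal I^{1/2}|f|=C\,\mathcal I^1|f|$ at $h_c$. ∎

Condition (R3) gives $|a|\ge1/C$. Each star thus measures the half-integral of the pressure error at its own central enthalpy, up to a term that involves only lower enthalpies. We have not differentiated from one star to the next, so their spins may be unrelated.

## IV. APPLICATION AND RESULTS

Throughout this section the true stars satisfy (R1)–(R3), for either choice of data.

### A. A Finite Catalogue

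Consider $N$ stars in $\mathcal K$ with central enthalpies $h_\star<h_c^1\le\dots\le h_c^N$. Let $d$ be the largest gap in this list, including the first.

**Theorem 1.** *Let $p$ be $C^\infty$ near $[h_\star,h_{\max}]$. Let $q\in C^m(-\infty,h_{\max}]$ with $|q^{(m)}|\le\Lambda$, for an integer $m\ge4$. Suppose that each of the $N$ stars has a trial star on its branch, with tolerance $\xi$, whose data agree with its own to within $\xi$. Then*

$$
\sup_{h\le h_c^N}\big|\tilde p^{(j)}-p^{(j)}\big|\le C\Big(\xi^{\frac{m-j}{m+1/2}}+d^{\,m-j}\Big),\qquad j=0,1,2. \tag{17}
$$

*The constant is independent of $N$, $d$, $\xi$ and the trial EOS.*

*Proof.* Take $h_1=h_\star$. Write $U(h)=\sup_{s\le h}|f(s)|$ and $q_j(h)=\sup_{s\le h}|q^{(j)}(s)|$.

*Step 1: interpolation.* Choose a smooth function $\varphi$ supported in $(0,1)$, with unit integral and vanishing moments of orders $1,\dots,m-1$. Put $\varphi_t(s)=\varphi(s/t)/t$. Taylor's theorem gives $|q^{(j)}-\varphi_t*q^{(j)}|\le Ct^{m-j}$. We also have

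$$
\varphi_t*q^{(j)}=f*\mathcal I^{1/2}\varphi_t^{(j+1)} .
$$

The function $\mathcal I^{1/2}\varphi^{(j+1)}$ is bounded, vanishes for $s<0$, and decays as $s^{-j-3/2}$. The last kernel therefore has $L^1$ norm $Ct^{-j-1/2}$, and its convolution at $h$ uses only arguments below $h$. Hence $q_j(h)\le C(t^{m-j}+t^{-j-1/2}U(h))$ for all $t>0$. Optimizing over $t$ gives

$$
q_j(h)\le C\,U(h)^{\frac{m-j}{m+1/2}}. \tag{18}
$$

*Step 2: sampling.* The function $f^{(m)}=\mathcal I^{1/2}q^{(m)}$ is Hölder continuous with exponent $1/2$ and constant $C$. On $[h-(2m+1)d,h]$, the function $f$ thus differs from its Taylor polynomial of degree $m$ by at most $Cd^{m+1/2}$.

For $h\le h_c^N$ and $i=0,\dots,m$, each interval $[h-(2i+1)d,\,h-2id]$ contains a central enthalpy or a point $s\le h_\star$, where $f=0$. These $m+1$ nodes are at least $d$ apart, so their Lagrange polynomials are bounded by $C$ at $h$. It follows that

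$$
U(h)\le C\Big(\max_{h_c^i\le h}|f(h_c^i)|+d^{m+1/2}\Big), \tag{19}
$$

where an empty maximum is zero.

*Step 3: continuation.* Put $\chi=\xi+d^{m+1/2}$. If $\chi$ exceeds a fixed constant, (17) follows from $|q^{(m)}|\le\Lambda$. We may therefore take $\chi$ small.

Suppose that $U(h)\le U_*$ for a small constant $U_*$. By (18), Lemma 1 applies to all stars with $h_c^i\le h$, and

$$
q_1q_2\le CU^{1+\theta},\qquad \theta=\frac{2m-7}{2m+1}>0 .
$$

Propositions 1 and 2, together with $|Y|\le C\xi$ and $|a|\ge1/C$, bound each $|f(h_c^i)|$. Inserting these bounds in (19) gives

$$
U(h)\le C_1\Big(\chi+\int_{h_\star}^hU\,ds+U(h)^{1+\theta}\Big).
$$

Choose $U_*$ so that $C_1U_*^\theta\le1/2$. The last term can then be absorbed, and Gronwall's inequality yields

$$
U(h)\le2C_1\chi\,e^{2C_1(h-h_\star)}. \tag{20}
$$

For small $\chi$ the right side is below $U_*/2$ up to $h_{\max}$. Since $U$ is continuous and $U(h_\star)=0$, it never reaches $U_*$. So (20) holds up to $h_c^N$, and (18) gives (17). ∎

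### B. Optimality

**Theorem 2.** *Let $p$ and $m$ be as in Theorem 1. Suppose that each star in $\mathcal K$ is reached by a path in $\mathcal K$ of the kind described in Sec. II D. For every small $\xi$ there is a trial EOS in the class of Theorem 1 that reproduces the extended data of all stars in $\mathcal K$ to within $\xi$, on their branches, and yet has*

$$
\sup_{h\le h_{\max}}|q^{(j)}|\ge C^{-1}\xi^{\frac{m-j}{m+1/2}},\qquad j=0,1,2.
$$

*Proof.* Let $\psi\neq0$ be smooth and supported in $(0,1)$, with $|\psi^{(m)}|\le\Lambda$. Put $q(h)=t^m\psi((h-h_\star)/t)$. For small $t$ the trial EOS is admissible, $\sup|q^{(j)}|$ is proportional to $t^{m-j}$, and $|f|\le Ct^{m+1/2}$ everywhere.

Lemma 1(b) provides trial stars with $\delta M=\delta J=0$, and by continuity they lie on the required branches. For them $\mathcal R\le Ct^{2m-3}\le Ct^{m+1/2}$. Apply Propositions 1 and 2 with $(\dot M_0,\dot J)=(0,1)$ and $(1,0)$. This gives $|\delta\Omega|+|\delta\mu|\le Ct^{m+1/2}$. Now choose $t^{m+1/2}$ to be a small fixed multiple of $\xi$. ∎

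No method can therefore improve the exponent of $\xi$ in (17) on this class, however many stars are observed. If $0<c_s<1$ on $[h_\star,h_{\max}]$ for the true EOS, the same holds for these trial EOS when $t$ is small.

### C. Exact Data

We call an EOS *piecewise analytic* if $[h_\star,h_{\max}]$ splits into finitely many closed intervals on each of which it is the restriction of an analytic function. Piecewise polytropes with any number of pieces are of this kind.

**Theorem 3.** *Let $x(\lambda)$, $0\le\lambda\le1$, be a continuous sequence of true stars that starts at $h_c\le h_\star$ and has largest central enthalpy $h_{\max}$. Let $\tilde x(\lambda)$ be a continuous sequence of trial stars with $\tilde x(0)=x(0)$ and the same data at every $\lambda$. Assume either that*

*(i) $p$ is $C^\infty$ near $[h_\star,h_{\max}]$ and $q\in C^4$, or that*

*(ii) both EOS are piecewise analytic.*

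*Then $\tilde p=p$ for all $h\le h_{\max}$.*

*Proof.* Let $\mathcal K$ be the true sequence. For each level in $(h_\star,h_{\max}]$, select the first star whose central enthalpy reaches that level. Its trial partner is on its branch with tolerance zero.

In case (i), apply Theorem 1 to these stars with $\xi=0$, and let $d\to0$.

In case (ii), let $h_1$ be the largest level up to which $q=0$, and suppose that $h_1<h_{\max}$. Just above $h_1$ we have $q=\gamma(h-h_1)^\ell[1+O(h-h_1)]$ with $\gamma\ne0$. Continuity of $q'$ forces $\ell\ge2$.

Take the selected star with $h_c=h_1+\tau$. Then $q_1=O(\tau^{\ell-1})$ and $q_2=O(\tau^{\ell-2})$, so Lemma 1 applies for small $\tau$. Since $Y=0$, Proposition 1 gives

$$
\mathcal Bq=O(\tau^{2\ell-5/4}).
$$

On the support of $q(h)$, the function $q'$ has one sign, $|q|\le\tau|q'|$, and $\dot h=\dot h_c+O(\tau^{1/2})$. Also $h\ge h_1+\tau/2$ on a ball of radius comparable to $\tau^{1/2}$. Equation (11) therefore gives

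$$
|\mathcal Bq|\ge\tfrac12|\dot h_c|\int|q'(h)|\,dV\ge{\rm const}\times\tau^{\ell+1/2},
$$

with a positive constant. For $\ell\ge2$ we have $2\ell-5/4>\ell+1/2$, so the two bounds contradict each other as $\tau\to0$. ∎

### D. A Single Star

**Corollary.** *Let a star spin down at constant rest mass, starting from $h_c\le h_\star$, along a track that is continuously differentiable in $J$ and satisfies (R1)–(R3) for basic data. Under (i) or (ii), its initial state and the function $\Omega(J)$ determine the EOS up to the largest central enthalpy reached.*

*Proof.* Suppose that a trial EOS has a continuously differentiable track of constant rest mass with the same initial state and the same $\Omega(J)$. The first law gives $dM=\Omega\,dJ$ on both tracks, so their masses agree. Theorem 3 applies. ∎

## V. DISCUSSION

### A. Accuracy of the Reconstruction

By (1), the cases $j=0,1,2$ of Theorem 1 control the pressure, energy density and sound speed at given $h$. For $m=4$ and densely spaced stars, their errors scale as $\xi^{8/9}$, $\xi^{2/3}$ and $\xi^{4/9}$. The relation $p(\epsilon)$ inherits the rate of the energy density.

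The optimal order is already reached with $d\sim\xi^{2/(2m+1)}$. The required number of evenly spread stars thus grows only as $\xi^{-2/9}$ for $m=4$. The bound applies to any fit in the stated class, whichever algorithm produced it. We have not evaluated the constants, so it does not forecast error bars for a particular instrument.

### B. Role of the $f$-Modes

The universal relation [20] used in [5] gives each $f$-mode frequency as a function of $M$, $\Omega$ and the effective compactness $\eta\propto(M^3/I)^{1/2}$, and it is linear in $\eta$. Mass, spin and one frequency therefore supply the basic data. The error of this empirical relation enters $\xi$, while the theorems themselves do not use it. The radius and the second frequency, both included in [5,7], are not needed for uniqueness.

### C. Validity of the Assumptions

Conditions (R1)–(R3) are hypotheses, and we have not proved them for a specific nuclear EOS. They concern only the true stars and can be tested with an equilibrium code.

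Condition (R1) describes ordinary spheroidal stars. Condition (R2) excludes marginal configurations such as the turning points of [21]. Condition (R3) reflects the compression of a star as it spins down, which in numerical models changes the central density by up to 50–60% [22].

The constants can grow as a star approaches the failure of one of these conditions. For basic data this includes the limit $\Omega\to0$. Extended data do not have this restriction, and at $J=0$ they reduce to mass and radius, because $\mu^2=1-2M/R$.

### D. Future Extensions

First-order phase transitions, differential rotation and an unknown low-density EOS are not covered. For EOS with kinks in the unknown range we have proved uniqueness but no error bound. It also remains open whether $(M,\Omega)$ and the equatorial radius suffice at rapid rotation.

## VI. CONCLUSIONS

For regular stars whose central density responds to spin-down, mass, spin and moment of inertia determine the EOS above its known low-density part. This replaces the slow-rotation approximation of [5], the fitted rotational corrections of [7] and the four-parameter model of both by a non-parametric result in full general relativity. A finite catalogue with unrelated spins gives the error bound (17), whose dependence on the measurement error is optimal.

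## APPENDIX

### A. Function Spaces

Let $r^2=\varpi^2+z^2$ and $\langle r\rangle=(1+r^2)^{1/2}$. For a decay rate $k$, the norm of a function $g$ is the sum of $\sup\langle r\rangle^k|g|$, $\sup\langle r\rangle^{k+1}|\nabla g|$, and the Hölder seminorm of $\nabla g$ with exponent $1/4$ and weight $\langle r\rangle^{k+5/4}$.

In $\mathcal X$, the potentials $(\nu,\omega,\beta,\zeta)$ are even in $z$ and have rates $(3/4,11/4,7/4,3/4)$. On the axis they satisfy $\zeta=\beta$ and $\partial_\varpi(\nu,\omega,\beta)=0$. These rates are weaker than the physical ones. They suffice for (5) to converge and for the boundary terms at infinity in its variation to vanish.

The operator $\mathcal G$ inverts $\Delta_3,\Delta_5,\Delta_4$ by the Newtonian potentials of $\mathbb R^3,\mathbb R^5,\mathbb R^4$. It then inverts $\Delta_2$ in the half-plane, using the new $\beta$ as Dirichlet data. A source of rate $k+2$ yields a potential of rate $k$ if $0<k<n-2$ in $\mathbb R^n$, or if $0<k<1$ in the half-plane.

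The local $W^{2,10}$ estimate and the embedding $W^{2,10}\subset C^{1,1/2}$, valid for $n\le5$ [23], give

$$
\|\mathcal GS\|\le C\|S\|_{L^{10}(d\varpi\,dz)} \tag{A1}
$$

for sources supported in $D$. For sources supported in a ball of radius $\varrho\le C$ about the origin, rescaling gives

$$
\|\mathcal GS\|\le C\varrho^{3/4}\|S\|_\infty. \tag{A2}
$$

The vacuum terms of $\mathcal S$ and $D\mathcal S$ decay with rates at least $(9/2,11/2,11/2,7/2)$, and the matter terms are bounded and compactly supported. Thus $\mathcal G\,D\mathcal S$ maps into functions with Hölder exponent $1/2$ and with all four rates increased by $1/8$. It is therefore compact.

### B. Remaining Field Equations and the Value of the Action

With $\partial=(\partial_\varpi-i\partial_z)/2$, the two remaining Einstein equations read $\mathcal E=0$, where

$$
\mathcal E=\partial^2W-\Big[2\,\partial W\partial\zeta-2W(\partial\nu)^2+\tfrac12W^3e^{-4\nu}(\partial\omega)^2\Big].
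$$

By (3), applying $4\bar\partial$ to the first term or to the bracket gives the same result, $16\pi\,\partial(WA^2p)$. So $\mathcal E$ is holomorphic in $\varpi+iz$.

Schauder estimates make $\beta$ twice continuously differentiable up to the axis. There $\zeta=\beta$ implies $\mathcal E=-\tfrac12e^\beta\partial_\varpi\zeta$, which is real. By reflection, $\mathcal E$ extends to an entire function. It decays at infinity and hence vanishes. It follows that $\partial_\varpi\zeta=0$ on the axis and that $\nabla\zeta=O(r^{-5/2})$.

Let $dJ$ be the integrand of $J$ in (4), and set $\Pi=\int p\,dV$ and $\Theta=\int\omega\,dJ$. Then $\int p'v^2(1-v^2)^{-1}dV=\Omega J-\Theta$.

Multiply the four equations (3) by $W$, $W^3e^{-4\nu}\omega$, $W$ and $W$, respectively, and integrate over the half-plane. With $\nu\simeq-M/r$ at infinity, this gives

$$
\begin{aligned}
M&=\mu M_0+2\Omega J+2\Pi,\\
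\int W^3e^{-4\nu}|\nabla\omega|^2&=8\Theta,\\
\int_{\rm axis}(e^\beta-1)\,dz&=-8\Pi,\\
\int\big(\nabla W\cdot\nabla\zeta-W|\nabla\nu|^2\big)&=-2\Theta-4\Pi-4\Omega J .
\end{aligned}
$$

The second relation has been used in the first and the fourth. The first relation is the formula for $M$ in (4).

Finally, $\int\nabla\varpi\cdot\nabla\zeta=-\int_{\rm axis}\zeta\,dz$. Substitution in (5) yields $\mathcal A=-\Omega J-2\Pi=\mu M_0+\Omega J-M$.

### C. A Newtonian Check

For $p=K\rho^{1+1/n}$ with $n<3$, a change of $K$ at fixed $h$ gives $q=-np\,\delta K/K$. The virial theorem gives the energy $E=-T+(n-3)\Pi$, where $T$ is the kinetic energy.

At slow rotation $\partial_JE=\partial_JT=\Omega$, so $\partial_J\Pi=-2\Omega/(3-n)$. The Newtonian limit of (15) then predicts

$$
\frac{\delta\Omega}{\Omega}=-\frac{2n}{3-n}\,\frac{\delta K}{K}.
$$

This agrees with the Lane–Emden scaling $I\propto R^2\propto K^{2n/(3-n)}$ at fixed mass.

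## References

[1] L. Lindblom, Astrophys. J. **398**, 569 (1992).

[2] L. Lindblom and N. M. Indik, Phys. Rev. D **86**, 084003 (2012).

[3] B. Sun and J. M. Lattimer, arXiv:2412.14645.

[4] D. D. Ofengeim, P. S. Shternin, and T. Piran, arXiv:2606.02966.

[5] S. H. Völkel and C. J. Krüger, arXiv:2203.05555.

[6] J. S. Read, B. D. Lackey, B. J. Owen, and J. L. Friedman, Phys. Rev. D **79**, 124032 (2009).

[7] C. J. Krüger and S. H. Völkel, arXiv:2309.05643.

[8] A. Konstantinou and S. M. Morsink, Astrophys. J. **934**, 139 (2022).

[9] C. J. Krüger and M. Celato, arXiv:2509.11882.

[10] W. Liu, L. Wang, and Z. Zhu, arXiv:2604.05428.

[11] J. L. Zdunik, M. Bejger, P. Haensel, and E. Gourgoulhon, arXiv:astro-ph/0610188.

[12] N. K. Glendenning, S. Pei, and F. Weber, Phys. Rev. Lett. **79**, 1603 (1997).

[13] J. B. Hartle and D. H. Sharp, Astrophys. J. **147**, 317 (1967).

[14] J. M. Bardeen, Astrophys. J. **162**, 71 (1970).

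[15] P. Stefanov and G. Uhlmann, J. Funct. Anal. **256**, 2842 (2009).

[16] E. M. Butterworth and J. R. Ipser, Astrophys. J. **204**, 200 (1976).

[17] S. Bonazzola, E. Gourgoulhon, M. Salgado, and J.-A. Marck, Astron. Astrophys. **278**, 421 (1993).

[18] R. Gorenflo and S. Vessella, *Abel Integral Equations* (Springer, 1991).

[19] H. Whitney, Duke Math. J. **10**, 159 (1943).

[20] C. J. Krüger and K. D. Kokkotas, Phys. Rev. Lett. **125**, 111106 (2020).

[21] J. L. Friedman, J. R. Ipser, and R. D. Sorkin, Astrophys. J. **325**, 722 (1988).

[22] F. Weber *et al.*, arXiv:1408.0079.

[23] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).
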